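\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\scalar}[2]{\langle #1 , #2\rangle}
\newcommand{\sg}[1]{#1^{\langle s\rangle}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Polynomial bounds on the exponents of $p$-cones and $\ell_p^n$]{Polynomial bounds on the maximal exponent of the $p$-cones and the critical exponent of $\ell_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p$ outside a countable set, the maximal exponent of the $n$-dimensional $p$-cone and Pt\'ak's critical exponent of $\ell_p^n$ are bounded by a polynomial in $n$ which does not depend on $p$. In a given dimension only finitely many values of $p$ are excluded. For the real space $\ell_p^n$ the bound is $2n^4$. We also prove that the real plane $\ell_p^2$ has critical exponent $3$ whenever $p\neq2$, and that the Euclidean formulas of Pt\'ak and of Aubrun and Bai extend to no other value of $p$.
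\end{abstract}

\maketitle

For $1<p<\infty$ and $n\geq2$, the $n$-dimensional \emph{$p$-cone} is
\[ \Lc_n^p=\{(x,t)\in\R^{n-1}\times\R \ :\ \|x\|_p\leq t\}. \]
A linear map preserving this cone is \emph{primitive} if one of its powers sends all nonzero points of the cone to the interior. The \emph{maximal exponent} $\gamma(\Lc_n^p)$ is the supremum, over primitive maps, of the least such power. Its counterpart for a finite-dimensional normed space $X$ is the \emph{critical exponent} $q(X)$: the least $q$ such that every contraction whose $q$th power has norm $1$ has spectral radius $1$.

For $p=2$ both quantities are known. Pt\'ak \cite{Ptak62} proved that $q(\ell_2^n)=n$, and Aubrun and Bai \cite{AB} proved that $\gamma(\Lc_n^2)=n$. The problem of estimating the critical exponents of the other $\ell_p$ spaces dates from the 1960s \cite{Perles,Ptak67}. The classical algebraic method requires $p$ to be rational, and the degree in $n$ of the bound it gives grows with the height of $p$. We prove that a single polynomial works for almost every $p$.

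\begin{theorem}\label{thm:main}
There is a countable set $\mathcal E$ such that, for every $p\in(1,\infty)\setminus\mathcal E$ and every $n\geq2$,
\[ \gamma(\Lc_n^p)\leq 3n^6,\qquad q(\ell_p^n(\R))\leq 2n^4,\qquad q(\ell_p^n(\C))\leq 2n^8 .\]
For a given $n$, these inequalities hold for all but finitely many $p\in(1,\infty)$.
\end{theorem}

The last sentence of the theorem relies on a cruder estimate, which has no exceptions.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that the three quantities in Theorem~\ref{thm:main} are at most $C^n$ for every $p\in(1,\infty)$ and every $n\geq 2$.
\end{theorem}

In the other direction, the value $n$ is special to $p=2$.

\begin{theorem}\label{thm:lower}
Let $p\in(1,\infty)$ with $p\neq2$. Then $q(\ell_p^2(\R))=3$, and for every $n\geq2$
\[ \gamma(\Lc_{n+1}^p)\geq q(\ell_p^n(\R))\geq 3\lfloor n/2\rfloor .\]
\end{theorem}

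Two questions remain open. We do not know whether $\mathcal E$ can be taken empty, and our method does not decide the case of a given irrational number such as $\sqrt2$. We also do not know the true degree of growth, which could be $1$.

Section~\ref{sec:intro} reduces the upper bounds to a question about scalar linear recurrences and discusses earlier work. Section~\ref{sec:generic} answers this question for almost every $p$, by letting $p$ vary and using an argument from functional transcendence. Section~\ref{sec:uniform} proves Theorem~\ref{thm:uniform} and completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Introduction}\label{sec:intro}

\subsection{Maximal and critical exponents}

A linear map $\Psi$ preserving $\Lc_n^p$ is \emph{strictly positive} if it sends $\Lc_n^p\setminus\{0\}$ to the interior. If $\Psi$ is primitive, its \emph{primitivity index} $\gamma(\Psi)$ is the least $k$ for which $\Psi^k$ is strictly positive. A primitive map annihilates no nonzero point of the cone, so $\Psi^k$ is strictly positive for all $k\geq\gamma(\Psi)$. The adjoint of a primitive map is primitive for the dual cone.

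We call an operator $\Psi$ on a finite-dimensional normed space $X$ \emph{primitive} if $\|\Psi\|\leq1$ and its spectral radius is less than $1$. We then write $\gamma(\Psi)$ for the least $k$ such that $\|\Psi^k\|<1$. The supremum of these indices is $q(X)$. Taking adjoints shows that $q(X)=q(X^*)$. If $\Psi$ is primitive on $\ell_p^n(\R)$, then $(x,t)\mapsto(\Psi x,t)$ is primitive on $\Lc_{n+1}^p$ with the same index. Hence
\begin{equation}\label{eq:cone-space}
\gamma(\Lc_{n+1}^p)\geq q(\ell_p^n(\R)).
\end{equation}

\subsection{Recurrent sequences}

A sequence $(a_k)_{k\in\Z}$ with values in a field is \emph{recurrent of order at most $m$} if its shifts span a space of dimension at most $m$. Equivalently, it satisfies a relation
\begin{equation}\label{eq:rec}
a_{k+m}=c_{m-1}a_{k+m-1}+\dots+c_0a_k \quad (k\in\Z), \qquad c_0\neq0 .
\end{equation}
We use three standard facts.
\begin{enumerate}
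\item[(R1)] A sequence of order at most $m$ which vanishes at $m$ consecutive integers is zero.
\item[(R2)] If $a$ and $b$ have orders at most $m$ and $m'$, then the termwise combinations $a+b$, $ab$ and $a^2$ have orders at most $m+m'$, $mm'$ and $m(m+1)/2$. The order does not increase if we apply a field embedding to every term, or pass to a subsequence $(a_{Mk})_k$.
\item[(R3)] Over $\C$ there is a unique expansion $a_k=\sum_\lambda P_\lambda(k)\lambda^k$ with distinct nonzero numbers $\lambda$, the \emph{roots}, and nonzero polynomials $P_\lambda$. The order is $\sum_\lambda(1+\deg P_\lambda)$.
\end{enumerate}

\subsection{Duality}

Throughout the paper $s=p-1$ and $\sg{a}=\sgn(a)|a|^s$. For vectors this notation is applied to each coordinate.

A \emph{quadruple of order $m$} consists of four real recurrent sequences $(x,t,y,u)$, each of order at most $m$. It is \emph{linear} if $t$ and $u$ are constant equal to $1$. When $t_ku_k\neq0$, put $\theta_k=x_k/t_k$ and $\eta_k=y_k/u_k$. We say that the quadruple is
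\begin{itemize}
\item \emph{matched at $k$} if $t_ku_k\neq0$ and $\eta_k=\sg{\theta_k}$;
\item \emph{defective at $k$} if $t_ku_k\neq0$ and $|\theta_k\eta_k|>|\theta_k|^{s+1}$.
\end{itemize}
An orbit which stays on the boundary for a long time produces quadruples which are matched on a long interval and defective later.

\begin{lemma}\label{lem:orbit}
Let $n\geq2$ and $N\geq2n$. Let $\Psi$ be a primitive map on $\Lc_n^p$, $\ell_p^n(\R)$ or $\ell_p^n(\C)$ with $\gamma(\Psi)>N$. Put $m=n$ in the first two cases and $m=n^2$ in the third. There are finitely many quadruples of order $m$, all with the same $t$ and $u$, and linear in the last two cases, with the following properties.
\begin{enumerate}
\item[(a)] Every root of every sequence has the form $1$, $\lambda^{\pm1}$ or $(\lambda\bar\mu)^{\pm1}$, where $\lambda,\mu$ are nonzero eigenvalues of $\Psi$.
\item[(b)] Every quadruple is matched at $0,1,\dots,N-2n$.
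\item[(c)] If $k\geq\gamma(\Psi)$ and $u_k\neq0$, then one of the quadruples is defective at $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the cone. For the pairing $\scalar{(x,t)}{(y,u)}=tu-\sum_ix_iy_i$, its dual is $\Lc_n^{p'}$, where $1/p+1/p'=1$. Since $\Psi^N$ is not strictly positive, there are nonzero $z\in\Lc_n^p$ and $\zeta\in\Lc_n^{p'}$ with $\scalar{\Psi^Nz}{\zeta}=0$. The map $\Psi$ is invertible on the range of $\Psi^n$, and $\Psi^*$ is invertible on the range of $(\Psi^*)^n$. So these ranges contain two-sided sequences $z_k=(x_k,t_k)$ and $\zeta_k=(y_k,u_k)$ such that
\[ z_0=\Psi^nz,\qquad z_{k+1}=\Psi z_k,\qquad \zeta_{N-2n}=(\Psi^*)^n\zeta,\qquad \zeta_k=\Psi^*\zeta_{k+1}. \]
Their coordinates are recurrent of order at most $n$ and satisfy (a). We take the quadruples $(x_{k,i},t_k,y_{k,i},u_k)_{k\in\Z}$ for $1\leq i\leq n-1$. The number $\scalar{z_k}{\zeta_k}$ does not depend on $k$, and it vanishes for $k=N-2n$. Therefore
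\begin{equation}\label{eq:pairing}
\sum_i x_{k,i}\,y_{k,i}=t_ku_k\qquad(k\in\Z).
\end{equation}
For $0\leq k\leq N-2n$, the vectors $z_k$ and $\zeta_k$ are nonzero points of their cones. Thus $t_k,u_k>0$, $\|x_k/t_k\|_p\leq1$ and $\|y_k/u_k\|_{p'}\leq1$. By \eqref{eq:pairing} there is equality in H\"older's inequality, which gives (b). For $k\geq\gamma(\Psi)$ we have $t_k>0$ and $\sum_i|x_{k,i}/t_k|^p<1$. Comparing with \eqref{eq:pairing} gives (c).

For $\ell_p^n$, use the bilinear pairing with $\ell_{p'}^n$ and choose unit vectors $x,y$ with $\scalar{\Psi^Nx}{y}=1$. The same construction gives sequences $x_k$ and $y_k$ with $\sum_ix_{k,i}y_{k,i}=1$ for all $k$. For $0\leq k\leq N-2n$ they lie in the unit balls, so that $x_{k,i}y_{k,i}\geq0$ and $|y_{k,i}|=|x_{k,i}|^s$. For $k\geq\gamma(\Psi)$ we have $\|x_k\|_p<1$, so that $|x_{k,i}y_{k,i}|>|x_{k,i}|^p$ for some $i$. We take the quadruples $(x_{k,i},1,y_{k,i},1)_k$ in the real case and $(|x_{k,i}|^2,1,|y_{k,i}|^2,1)_k$ in the complex case.
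\end{proof}

\subsection{Related works}

Exponents of polyhedral cones and norms are well understood. The orthant $\R_+^n$ has maximal exponent $(n-1)^2+1$ by Wielandt's theorem \cite{Wielandt}, and general polyhedral cones are treated in \cite{LT,LPT}. Ma\v r\'ik and Pt\'ak \cite{MP} proved that $q(\ell_\infty^n)=n^2-n+1$. Convexity alone gives no bound, since the maximal exponent of a cone may be infinite \cite{LT}. For the existence of critical exponents when the unit sphere is algebraic or analytic, see \cite{Perles,BL}; a version for several matrices is in \cite{LW}.

In our notation the algebraic method reads as follows. Suppose that $s=a/b$ with positive integers $a,b$. The sequence $y^{2b}t^{2a}-u^{2b}x^{2a}$ has order at most $2m^{2a+2b}$ and vanishes wherever the quadruple is matched. By (R1) and Lemma~\ref{lem:orbit}, the three exponents are at most $2m^{2a+2b}+2n$. Together with Theorem~\ref{thm:main}, this shows that they grow polynomially in $n$ for each $p$ outside a countable set of irrational numbers. To our knowledge, no polynomial bound was previously available for any irrational $p$.

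Several of our tools are borrowed. Section~\ref{sec:generic} is inspired by the Schanuel property for generic powers of Bays, Kirby and Wilkie \cite{BKW}, who also use o-minimality to differentiate with respect to an exponent. The computation with differential forms in Lemma~\ref{lem:indep} follows the method of Ax \cite{Ax}, as presented by Rosenlicht \cite{Rosenlicht}. The zero estimate in Section~\ref{sec:uniform} is Voorhoeve's \cite{Voorhoeve}.

\section{Upper bound for almost every $p$}\label{sec:generic}

If Theorem~\ref{thm:main} failed for too many $p$, there would be counterexamples depending analytically on $s$. We shall multiply the ratio $\theta_k$ at one parameter $s$ by the ratio $\eta_k$ at a second parameter $s'$. The next lemma shows that these products are monomials in algebraically independent quantities. Substitutions in these quantities then turn the relation $\eta_k=\sg{\theta_k}$ into polynomial identities of bounded degree, to which (R1) applies.

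\begin{lemma}\label{lem:indep}
Let $\varphi_1,\dots,\varphi_r$ be real-analytic functions on an open interval $I$, linearly independent over $\Q$. Put $g_j(s)=e^{\varphi_j(s)}$ and $h_j(s)=e^{s\varphi_j(s)}$. Then the functions
\[ w_j(s,s')=g_j(s)\,h_j(s')\qquad(1\leq j\leq r) \]
on $I\times I$ are algebraically independent over $\R$.
\end{lemma}

Let $K$ be the field of fractions of the ring of real-analytic functions on $I$, with its derivation $\partial=d/ds$. Let $\Omega$ be the $K$-vector space of K\"ahler differentials of $K$ over $\R$, and $\dd:K\to\Omega$ the universal derivation. We need two facts from \cite{Rosenlicht}; the second is Proposition~4 there.
\begin{enumerate}
\item[(D1)] There is a $K$-linear map $\Omega\to K$, called contraction, with $\dd a\mapsto\partial a$. There is an additive map $D:\Omega\to\Omega$ with $D(a\,\dd b)=(\partial a)\,\dd b+a\,\dd(\partial b)$.
\item[(D2)] Let $c_i\in\R$ be linearly independent over $\Q$, let $m_i\in K\setminus\{0\}$ and $v\in K$. If $\sum_ic_i\,\dd m_i/m_i=\dd v$, then every $m_i$ is algebraic over $\R$.
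\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
Consider the subspaces
\[ U_g=\Big\{f\in K^r:\sum_jf_j\frac{\dd g_j}{g_j}=0\Big\},\qquad U_h=\Big\{f\in K^r:\sum_jf_j\frac{\dd h_j}{h_j}=0\Big\}. \]
We first prove that $U_g\cap U_h=\{0\}$. Introduce
\[ \alpha_j=\frac{\dd g_j}{g_j}-\dd\varphi_j,\qquad \beta_j=\frac{\dd h_j}{h_j}-\dd(s\varphi_j),\qquad V=\Big\{(a,b)\in K^r\times K^r:\sum_j(a_j\alpha_j+b_j\beta_j)=0\Big\}. \]
Since $D(\dd a/a)=\dd(\partial a/a)$, the forms $\alpha_j$ and $\beta_j$ are annihilated by $D$. They are also annihilated by contraction.

Applying $D$ to a relation shows that $V$ is stable under coordinatewise differentiation. The derivative of a vector in the reduced echelon basis of $V$ lies in $V$ and vanishes at all pivot positions, so it is zero. Hence $V$ is spanned by constant vectors. Write a constant vector of $V$ as $\sum_ic_i(a^i,b^i)$, with $a^i,b^i\in\Z^r$ and with $c_i\in\R$ linearly independent over $\Q$. Put $m_i=\exp((a^i+sb^i)\cdot\varphi)$. The corresponding relation has the form in (D2), so each $m_i$ is algebraic over $\R$, and thus constant. Consequently $V$ is contained in the $K$-span of
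\[ V_0=\{(a,b)\in\Q^r\times\Q^r \ :\ (a+sb)\cdot\varphi\text{ is constant on }I\}. \]

Suppose that $f\in U_g\cap U_h$ is nonzero. Then
\[ \sum_jf_j(\beta_j-s\alpha_j)=-(f\cdot\varphi)\,\dd s .\]
Contraction gives $f\cdot\varphi=0$, and so $(-sf,f)\in V$. This nonzero vector lies in the kernel of the map $(a,b)\mapsto a+sb$ on the $K$-span of $V_0$. In a basis of $V_0$, that map has a matrix with entries in $\Q[s]$. Its kernel therefore contains a nonzero polynomial vector
\[ (a(s),b(s))=\sum_i(a^{(i)},b^{(i)})s^i,\qquad (a^{(i)},b^{(i)})\in V_0,\qquad a(s)+sb(s)=0 .\]
The constants $\kappa_i=(a^{(i)}+sb^{(i)})\cdot\varphi$ satisfy $\sum_i\kappa_is^i=(a(s)+sb(s))\cdot\varphi=0$, so they all vanish. Take the least $i$ with $(a^{(i)},b^{(i)})\neq0$. The identity $a(s)=-sb(s)$ gives $a^{(i)}=0$. Then $\kappa_i=0$ gives $b^{(i)}\cdot\varphi=0$, so $b^{(i)}=0$. This contradiction proves that $U_g\cap U_h=\{0\}$.

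Now suppose that $\Pi(w)=0$ for a nonzero real polynomial $\Pi$, chosen of least degree. The analytic functions $f_j=w_j\,(\partial_j\Pi)(w)$ on $I\times I$ are not all zero. Fix $s'$ and apply $\dd$ to the identity $\Pi(w(\cdot,s'))=0$ in $K$. This gives $f(\cdot,s')\in U_g$. In the same way $f(s,\cdot)\in U_h$ for every fixed $s$. Write $U_g$ and $U_h$ as the kernels of matrices $M_g$ and $M_h$ with analytic entries. Then
\[ M_g(s)f(s,s')=0\quad\text{and}\quad M_h(s')f(s,s')=0\qquad\text{on }I\times I. \]
Let $\nu\geq0$ be least such that $\tilde f(s)=(\partial_{s'}^\nu f)(s,s)$ is not identically zero. Dividing both identities by $(s'-s)^\nu$ and letting $s'\to s$, we get $\tilde f\in U_g\cap U_h$, a contradiction.
\end{proof}

We also need three properties of the real field with exponentiation, $\R_{\exp}$. Every definable subset of $\R$ is a finite union of points and intervals \cite{Wilkie}. Every definable family of nonempty sets has a definable selection \cite[Chapter~6]{vdD}. Every definable function on an interval is analytic outside a finite set \cite{vdDM}.

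\begin{proposition}\label{prop:generic}
Fix integers $m\geq2$ and $k_*\geq0$. For all but finitely many $s>0$, the following hold.
\begin{enumerate}
\item[(i)] No quadruple of order $m$ is matched at $0,\dots,2m^6-1$ and defective at $k_*$.
\item[(ii)] No linear quadruple of order $m$ is matched at $0,\dots,m^4-1$ and defective at $k_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat both statements together, with $L=2m^6$ in case (i) and $L=m^4$ in case (ii). Let $J=\{0,\dots,L-1\}$.

\emph{Step 1: an analytic family.} A sequence of order at most $m$ is specified by $m$ initial values and the $m$ coefficients in \eqref{eq:rec}. Its terms of nonnegative index are polynomials in these parameters. The set of exponents and parameters which violate the statement is thus definable in $\R_{\exp}$. Suppose that infinitely many $s$ occur. By the three properties above, there is an open interval $I$ carrying a family of counterexamples whose parameters are analytic functions of $s\in I$. After shrinking $I$, each $\theta_k$ with $k\in J$ has a constant sign $\epsilon_k\in\{-1,0,1\}$.

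The functions $\log|\theta_k|$, for $k\in J$ with $\epsilon_k\neq0$, generate a finitely generated torsion-free abelian group. Choose a basis $\varphi_1,\dots,\varphi_r$ of this group, possibly empty, and define $g,h,w$ as in Lemma~\ref{lem:indep}. Since the quadruples are matched on $J$, there are $e_k\in\Z^r$ such that, in multi-index notation,
\begin{equation}\label{eq:monomial}
\theta_k=\epsilon_k\,g^{e_k},\qquad \eta_k=\epsilon_k\,h^{e_k}\qquad(k\in J).
\end{equation}

Inside the field of fractions of the analytic functions on $I\times I$, let $F$ be the subfield generated over $\R$ by the parameters and the functions $g_j,h_j$, each taken at both $s$ and $s'$. It is finitely generated and contains $w_1,\dots,w_r$. When no variable is shown, a function of one variable is taken at $s$. Define
\[ P_k=x_k(s)\,y_k(s'),\qquad Q_k=t_k(s)\,u_k(s'). \]
These are recurrent sequences over $F$ of order at most $m^2$, and $Q=1$ in case (ii). By \eqref{eq:monomial},
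\begin{equation}\label{eq:PQ}
P_k=\epsilon_k^2\,w^{e_k}Q_k\qquad(k\in J).
\end{equation}
Since the quadruples are defective at $k_*$, both $P_{k_*}$ and $Q_{k_*}$ are nonzero.

\emph{Step 2: the ratio $P_{k_*}/Q_{k_*}$ is a rational function of $w$.} Let $\sigma$ be an automorphism of the algebraic closure of $F$ which fixes $\R(w)$ pointwise. By \eqref{eq:PQ}, the sequence $\sigma(P)Q-P\sigma(Q)$ vanishes on $J$. Its order is at most $2m^4$ in case (i) and $2m^2$ in case (ii), hence at most $L$. By (R1) it is zero, so $\sigma$ fixes $P_{k_*}/Q_{k_*}$. In characteristic zero, the elements fixed by all such $\sigma$ are those of $\R(w)$. Thus
\[ P_{k_*}/Q_{k_*}=H(w) \]
for a nonzero real rational function $H$ in $r$ variables.

\emph{Step 3: substitution.} Let $Z=(Z_1,\dots,Z_r)$ be indeterminates, and let $F'$ be an algebraic closure of $F(Z)$. Each of the tuples $w$, $Z$ and $g^2Z=(g_j^2Z_j)_j$ is algebraically independent over $\R$; for $w$ this is Lemma~\ref{lem:indep}. The transcendence degree of $F'$ over $\R$ is at least that of $F$. So there are $\R$-embeddings $\iota,\iota':F\to F'$ with $\iota(w)=Z$ and $\iota'(w)=g^2Z$. Consider the sequence
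\[ \Delta_k=x_k^2\;\iota(P_k)\,\iota'(Q_k)-t_k^2\;\iota'(P_k)\,\iota(Q_k). \]
For $k\in J$, equations \eqref{eq:monomial} and \eqref{eq:PQ} show that both terms equal
\[ \epsilon_k^2\,t_k^2\,g^{2e_k}Z^{e_k}\,\iota(Q_k)\,\iota'(Q_k). \]
By (R2), the order of $\Delta$ is at most $2m^6$ in case (i). In case (ii) it is at most $\frac{m(m+1)}2m^2+m^2\leq m^4$. Hence $\Delta=0$. At the index $k_*$ this says that
\begin{equation}\label{eq:scaling}
\theta_{k_*}^2\,H(Z)=H(g^2Z)\qquad\text{in }F(Z).
\end{equation}
Order monomials lexicographically. Let $e\in\Z^r$ be the leading exponent of the numerator of $H$ minus the leading exponent of its denominator. Comparing leading coefficients in \eqref{eq:scaling} gives $\theta_{k_*}^2=g^{2e}$.

Repeat this step with $y,u,h$ in place of $x,t,g$, keeping the same $P$, $Q$ and $H$. We obtain $\eta_{k_*}^2=h^{2e}$ with the same $e$. Since $h_j=g_j^s$, it follows that $|\eta_{k_*}|=|\theta_{k_*}|^s$ on $I$. So the quadruples are not defective at $k_*$, a contradiction.
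\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
Let $\mathcal E$ be the set of $p$ such that $s=p-1$ is an exception to Proposition~\ref{prop:generic} for some pair $(m,k_*)$. This set is countable. Let $p\notin\mathcal E$, and put $L=2n^6$, $n^4$ or $n^8$ according to whether we consider $\Lc_n^p$, $\ell_p^n(\R)$ or $\ell_p^n(\C)$.

Suppose that a primitive map has index $\gamma(\Psi)>L+2n-1$. Lemma~\ref{lem:orbit} gives quadruples matched at $0,\dots,L-1$. Since $u_0\neq0$, (R1) provides $k_*\geq\gamma(\Psi)$ with $u_{k_*}\neq0$. One of the quadruples is then defective at $k_*$, contrary to Proposition~\ref{prop:generic}. So every index is at most $L+2n-1$, which implies the stated bounds.
\end{proof}

\section{Upper bound for every $p$}\label{sec:uniform}

An \emph{exponential polynomial} is a function $f(\tau)=\sum_jP_j(\tau)e^{\mu_j\tau}$, with distinct complex numbers $\mu_j$ and nonzero polynomials $P_j$. Its \emph{order} is $\sum_j(1+\deg P_j)$, and its \emph{bandwidth} is $\max_j|\im\mu_j|$. We recall the proof of the following estimate from \cite{Voorhoeve}.

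\begin{lemma}\label{lem:zeros}
A nonzero exponential polynomial of order $d$ and bandwidth at most $\omega$ has at most $d-1+2\omega L/\pi$ distinct zeros in $[0,L]$.
\end{lemma}

\begin{proof}
Write $\nu(f)$ for the number of distinct zeros of $f$ in $[0,L]$. A nonzero entire function can be written on $[0,L]$ as $f=Re^{i\psi}$, with $R$ and $\psi$ real-analytic and real-valued. Then $\im(e^{-i\vartheta}f)=R\sin(\psi-\vartheta)$, and integration in $\vartheta$ gives
\[ \mathcal V(f):=\int_0^\pi\nu\big(\im(e^{-i\vartheta}f)\big)\,d\vartheta=\pi\,\nu(f)+\int_0^L|\psi'| .\]
By the first expression and Rolle's theorem, $\mathcal V(f)\leq\mathcal V(f')+\pi$ if $f'\neq0$. By the second expression, $\mathcal V(e^{\mu\tau}f)\leq\mathcal V(f)+|\im\mu|L$.

List the exponents of $f$ with multiplicity as $\mu_1,\dots,\mu_d$, by increasing imaginary part. Put $f_1=e^{-\mu_1\tau}f$ and $f_{j+1}=e^{(\mu_j-\mu_{j+1})\tau}f_j'$. Then $f_d$ is a nonzero constant, so
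\[ \pi\,\nu(f)\leq\mathcal V(f_1)\leq(d-1)\pi+(\im\mu_d-\im\mu_1)L. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:rolle}
Let $s>0$. Let $X,T,Y,U$ be real-valued exponential polynomials of order at most $m$ and bandwidth at most $\pi/48$. Suppose that $TU\neq0$ and $Y/U=\sg{(X/T)}$ at each of the integers $0,\dots,L$, where $L=18m^4$. Then $|Y|\,|T|^s=|U|\,|X|^s$ on $\R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:zeros}, each of the four functions either is zero or has at most $m-1+L/24$ zeros in $[0,L]$. So if one of $X,Y$ is zero, both are, and we are done. Assume that neither is zero. Away from the zeros of $XTYU$, put $G=\log|Y/U|-s\log|X/T|$. Then $G'=W/(XTYU)$, where
\[ W=(Y'U-YU')XT-s(X'T-XT')YU. \]
The derivatives of each of $X,T,Y,U$ span a space of dimension at most $m$, and $W$ lies in the span of the products of these four spaces. So $W$ has order at most $m^4$ and bandwidth at most $\pi/12$.

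At most $8(m-1)+L/3$ of the intervals $[j,j+1]$, $0\leq j<L$, contain a zero of $XTYU$. On each of the others $G$ vanishes at both endpoints, so $W$ has a zero in the interior. If $W\neq0$, Lemma~\ref{lem:zeros} gives
\[ L-8(m-1)-L/3\leq m^4-1+L/6. \]
This implies $L<2m^4+16m\leq18m^4$, which is false. Hence $W=0$ and $G$ is locally constant.

Near a zero $\tau_0$ of $XTYU$, the function $G$ is the sum of an analytic function and a multiple of $\log|\tau-\tau_0|$. That multiple must be zero, so $G$ extends continuously across $\tau_0$. Thus $G$ is constant on $\R$. It vanishes at any integer of $[0,L]$ where $X\neq0$, and the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $\Psi$ be primitive, and let $m\leq n^2$ be as in Lemma~\ref{lem:orbit}. By Dirichlet's theorem on simultaneous approximation, there is an integer $1\leq M\leq192^n$ such that $|\arg\lambda^M|\leq\pi/96$ for every nonzero eigenvalue $\lambda$ of $\Psi$. Suppose that $\gamma(\Psi)>2n+18m^4M$.

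Restrict the sequences of Lemma~\ref{lem:orbit} to indices $k=Mj$. By property (a), the roots of the restricted sequences have arguments at most $\pi/48$ in absolute value. Using (R3) and principal logarithms, we interpolate these sequences by exponential polynomials of order at most $m$ and bandwidth at most $\pi/48$. The interpolants are real-valued, because conjugate roots carry conjugate coefficients. By property (b) and Lemma~\ref{lem:rolle}, no quadruple is defective at a multiple of $M$.

However, $u_{Mj}\neq0$ for arbitrarily large $j$, by (R1) and (R2). This contradicts property (c). Therefore $\gamma(\Psi)\leq2n+18n^8\,192^n$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Fix $n$. In the proof of the first part, Theorem~\ref{thm:uniform} and (R1) allow us to choose $k_*$ among the $m$ consecutive integers starting at $\lceil C^n\rceil$. So only finitely many pairs $(m,k_*)$ are used, and each has finitely many exceptions.
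\end{proof}

\section{A map with large primitivity index}\label{sec:lower}

In this section the scalars are real. By \eqref{eq:cone-space} and duality, it suffices to prove the statements of Theorem~\ref{thm:lower} about $q$ for $p>2$, which we now assume.

Given a $2\times2$ matrix $A$, put $F_A(x)=\|x\|_p^p-\|Ax\|_p^p$. A line through the origin is a \emph{zero} of a function if the function vanishes on it. It is a \emph{double zero} if the gradient vanishes on it as well. A matrix is \emph{monomial} if it is diagonal or antidiagonal.

\begin{lemma}\label{lem:plane}
Let $A$ be invertible and not monomial. If $F_A$ has two double zeros, not both coordinate axes, then it has no other zero.
\end{lemma}

\begin{proof}
Let $G$ be a $C^1$ function on $\R^2$, even or odd, and positively homogeneous of positive degree. Suppose that $k$ zeros of $G$ are given, and let $\{i,j\}=\{1,2\}$. We claim that $\partial_iG$ has $k-1$ zeros which, apart possibly from the axis $\R e_i$, differ from the given ones. If $\R e_i$ is not among the given zeros, apply Rolle's theorem on the affine line $\{x_j=1\}$. If it is, Rolle's theorem gives $k-2$ zeros, and Euler's identity gives $\partial_iG(e_i)=0$.

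Suppose that $F_A$ has a third zero, and choose $i$ such that $\R e_i$ is not one of the two double zeros. By the claim, $\partial_iF_A$ has two zeros besides the two double ones. By the claim again, $\partial_1\partial_2F_A$ has at least three zeros. But for $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$,
\[ \partial_1\partial_2F_A=-p(p-1)\big(ab\,|ax_1+bx_2|^{p-2}+cd\,|cx_1+dx_2|^{p-2}\big). \]
The two linear forms are independent and $(ab,cd)\neq(0,0)$, so this function has at most two zeros.
\end{proof}

We first show that $q(\ell_p^2)\leq3$. Let $A$ be primitive. If $A$ is singular, then $A^2=(\operatorname{tr}A)A$ and $|\operatorname{tr}A|<1$, so $\|A^2\|<1$. If $A$ is monomial, then $A^2$ is diagonal, and again $\|A^2\|<1$. In the remaining case, suppose that $\|A^3x\|_p=\|x\|_p=1$. The vectors $x$, $Ax$ and $A^2x$ span three distinct lines, because $A$ has no eigenvalue of modulus $1$. These lines are zeros of the nonnegative function $F_A$, hence double zeros. This contradicts Lemma~\ref{lem:plane}.

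The example of index $3$ comes from the following configuration.

\begin{lemma}\label{lem:config}
There are unit vectors $v_0$ and $v_1=(\alpha,\beta)$ in $\ell_p^2$, with $\alpha,\beta>0$, such that
\[ \scalar{v_0}{\sg{v_1}}=\beta\qquad\text{and}\qquad\scalar{v_1}{\sg{v_0}}=\beta^s. \]
\end{lemma}

\begin{proof}
For $0\leq\beta\leq\beta_*=2^{-1/p}$, put $\alpha=(1-\beta^p)^{1/p}$ and $v_1=(\alpha,\beta)$. The functional $\sg{v_1}$ has norm $1$. So the line $\{v:\scalar{v}{\sg{v_1}}=\beta\}$ meets the unit circle in two points $v^\pm(\beta)$, which depend continuously on $\beta$, with $v^\pm(0)=\pm e_2$. Define
\[ E^\pm(\beta)=\scalar{v_1}{\sg{(v^\pm(\beta))}}-\beta^s .\]
As $\beta\to0$, the first coordinate of $v^\pm(\beta)$ is $O(\beta)$. Since $s>1$, we get $E^\pm(\beta)=\pm\beta+o(\beta)$. At $\beta=\beta_*$, exchanging the coordinates fixes $v_1$ and swaps $v^+$ with $v^-$, so $E^+(\beta_*)=E^-(\beta_*)$. Hence one of $E^\pm$ vanishes at some $\beta\in(0,\beta_*]$, and we take for $v_0$ the corresponding point.
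\end{proof}

Since $0<\beta<1$, the vectors $v_0$ and $v_1$ are linearly independent. Define $A$ by
\[ Av_0=v_1,\qquad Av_1=e_2 .\]
This matrix is invertible. It is not monomial, because both coordinates of $v_1$ are nonzero. Testing against the basis $(v_0,v_1)$ and using Lemma~\ref{lem:config}, we find
\[ A^\top\sg{v_1}=\sg{v_0},\qquad A^\top e_2=\sg{v_1}. \]
As $\nabla F_A(x)=p\big(\sg{x}-A^\top\sg{(Ax)}\big)$, the lines $\R v_0$ and $\R v_1$ are double zeros of $F_A$. By Lemma~\ref{lem:plane}, there is no other zero.

To find the sign of $F_A$, let $v=A^{-1}e_1$. Then $\scalar{v}{\sg{v_1}}=\scalar{e_1}{e_2}=0$, and the Hessian of $\|\cdot\|_p^p$ is positive definite at $v_1$. So for some $c>0$ and all small $\varepsilon\neq0$,
\[ F_A(v_1+\varepsilon v)\geq(1+c\varepsilon^2)-(1+|\varepsilon|^p)>0. \]
The two zeros divide the projective line into two open arcs, both adjacent to $\R v_1$. Thus $F_A>0$ on both arcs, and $A$ is a contraction which attains its norm only at $\pm v_0$ and $\pm v_1$.

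We have $A^2v_0=e_2$, so $\|A^2\|=1$. The vector $e_2$ is not $\pm v_1$. It is not $\pm v_0$ either, since $\scalar{e_2}{\sg{v_1}}=\beta^s\neq\beta$. Hence $\|Ae_2\|_p<1$ and $\|A^3\|<1$. So $A$ is primitive of index $3$, and $q(\ell_p^2)=3$.

Finally, let $k=\lfloor n/2\rfloor$ and define a contraction of $\ell_p^{2k}=\ell_p^2\oplus_p\dots\oplus_p\ell_p^2$ by
\[ S(z_1,\dots,z_k)=(Az_k,z_1,\dots,z_{k-1}). \]
Since $S^k=A\oplus\dots\oplus A$, the map $S$ is primitive. The vector $S^{3k-1}(v_0,0,\dots,0)=(0,\dots,0,e_2)$ has norm $1$, so $\gamma(S)\geq3k$. If $n$ is odd, extend $S$ by zero on the last coordinate. This gives $q(\ell_p^n)\geq3\lfloor n/2\rfloor$ and proves Theorem~\ref{thm:lower}.

\end{document}
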